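\documentclass[aip,cha,preprint,numerical]{revtex4-2}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact and permanent coexistence of chimera states in ensembles of stationary and flying-through particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Bolotov \emph{et al.} indicate that phase oscillators carried by trapped and running particles in a tilted periodic potential can form two chimeras, one at rest and one moving. We prove this coexistence for phase shifts close to $\pi/2$. For long-range coupling, any flight speed and any share of flying particles, the thermodynamic limit has exact solutions in which the two chimeras pass through each other forever. An arbitrarily weak density modulation holds them in place, and their limiting profiles are given by quadratures. Multicluster versions exist for every coupling range, and equally filled wells and packets need no modulation. For finite ensembles we construct open sets of initial phases on which both chimeras survive for all time, including a case in which synchrony is also stable.
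\end{abstract}
\maketitle

\begin{quotation}
When one group of oscillators streams through another, every oscillator feels a mean field that never settles. Each group can nevertheless keep its own synchronous and asynchronous domains. This has been seen in simulations of finite length, which cannot tell a permanent pattern from a long transient. Here such pairs of chimeras are constructed analytically, and conditions are given under which they never collapse in a finite ensemble.
\end{quotation}

%---------------------------------------------------------------------------%
\section{Introduction}\label{sec:intro}

A ring of identical, nonlocally coupled oscillators can split into a synchronous and an asynchronous domain~\cite{KB,AS}. For motionless oscillators these chimera states have a well-developed continuum theory~\cite{Om18,SOP}. On a finite regular ring they are observed to be long chaotic transients~\cite{WO}. Lasting chimeras are known in static networks of two populations~\cite{AMSW,PAAL,LK} and, in the sense of distinct mean frequencies, in other small networks~\cite{AB}.

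For moving oscillators the evidence is mainly numerical. Mobility can sustain or destroy a chimera~\cite{PUM,Wang}, and disorder in the positions can remove the competing synchronous state~\cite{SBOP}. A recent study based on numerical shooting and numerical spectra found that a static inhomogeneous density stabilizes two-cluster chimeras~\cite{BMOS}.

The closest work is that of Bolotov, Smirnov, Munyaev and Osipov~\cite{BSMO}. They attached phases to damped particles in a tilted periodic potential, where some particles are trapped and the others run around the ring. Simulating $512$ particles up to $t\approx2000$, they found a standing chimera among the former and a moving chimera among the latter. Their study leaves open whether such a pair is an exact state of the model, how it depends on the parameters, and whether it can last forever. We know of no later work that settles these questions.

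We answer them for phase shifts near $\pi/2$, building on several known ideas. Expansion about global coupling goes back to Abrams and Strogatz~\cite{AS}, and the reduction of chimera profiles to an ordinary differential equation to Smirnov, Osipov and Pikovsky~\cite{SOP}. Omel'chenko described periodic chimeras through a Riccati equation~\cite{Om22}. Pinning by inhomogeneity was studied in Ref.~\onlinecite{XKK}. Our treatment of finite ensembles rests on the M\"obius structure of the phase equations~\cite{WS,MMS,PR}.

Section~\ref{sec:model} introduces the model and its long-range limit. Section~\ref{sec:profiles} finds the chimera profiles of one subensemble. Section~\ref{sec:exact} constructs exact coexisting chimeras in the thermodynamic limit (Theorems~\ref{th:cont} and~\ref{th:lat}). Section~\ref{sec:finite} proves permanent coexistence for finitely many particles (Theorems~\ref{th:fin} and~\ref{th:open}). Section~\ref{sec:concl} summarizes the results and their limitations.

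%---------------------------------------------------------------------------%
\section{Model}\label{sec:model}
\subsection{Motion of the particles}

Following Ref.~\onlinecite{BSMO}, we place $N$ particles on a ring of unit length with $Q$ wells:
\begin{equation}
\mu\ddot x_n+\lambda\dot x_n+\sin(2\pi Qx_n)=\gamma .
\label{eq:x}
\end{equation}
The constants $\mu,\lambda>0$ and $0<\gamma<1$ are arbitrary and fixed. We always take $Q$ above the threshold $Q^*$ at which this pendulum equation becomes bistable~\cite{AVK}. A \emph{stationary} particle rests in a well $x_w+q/Q$, $q\in\mathbb Z_Q$. A \emph{flying-through} particle follows a time shift of the running solution $X(t)$, for which
\[
X(0)=0,\qquad \dot X>0,\qquad X(t+T/Q)=X(t)+1/Q .
\]
Thus $T$ is the duration of a lap, and $|X(t)-t/T|\le1/Q$. The two subensembles are indexed by $j\in\{S,M\}$. Their shares are $p_S,p_M>0$, with $p_S+p_M=1$, and their mean velocities are $v_S=0$ and $v_M=1/T$.

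The lap time stays bounded as $Q\to\infty$. Indeed, with $\langle\cdot\rangle$ denoting the average over a lap, the energy balance $\lambda\langle\dot X^2\rangle=\gamma\langle\dot X\rangle$ gives $\max\dot X\ge\gamma/\lambda$. The kinetic energy is a $1/Q$-periodic function of position with slope at most $2$, so $\min\dot X^2\ge\gamma^2/\lambda^2-4/(\mu Q)$.

\subsection{Phase dynamics}

In a frame rotating with the natural frequency, the phases obey
\begin{equation}
\dot\varphi_n=\frac1N\sum_{n'=1}^NG(x_{n'}-x_n)\sin(\varphi_{n'}-\varphi_n-\alpha),\qquad
G(x)=\frac{\kappa\cosh\big(\kappa(|x|-\frac12)\big)}{2\sinh(\kappa/2)},
\label{eq:phi}
\end{equation}
where $G$ is extended periodically from $|x|\le1$ and the normalization $1/N$ is that of Refs.~\onlinecite{SBOP,BMOS}. The Fourier coefficients of $G$ are $\kappa^2/(\kappa^2+4\pi^2l^2)$. Put $\eps=\kappa^2$ and $G=1+\eps g_\eps$. Then $g_\eps$ has zero mean, $|g_\eps'|\le\frac12$, and $g_\eps=g+O(\eps)$, where
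\begin{equation}
g(x)=\tfrac12\big(|x|-\tfrac12\big)^2-\tfrac1{24}=\sum_{l\ne0}\frac{e^{2\pi ilx}}{4\pi^2l^2}.
\label{eq:g}
\end{equation}
The series shows that
\begin{equation}
(g*f)''=\int_0^1f\,dx-f,\qquad \frac1Q\sum_{q}g(x+q/Q)=\frac{g(Qx)}{Q^2}.
\label{eq:gprop}
\end{equation}

A \emph{group} is a set of particles with a common trajectory $x_\xi(t)$, and a flying group is called a \emph{packet}. The labels $\xi\in\Xi$ carry a probability measure $m$, and a bar denotes the average over $m$. In the thermodynamic limit, Poisson distributions of the phases form an invariant family~\cite{OA,MMS}. Their order parameters obey
\begin{equation}
\dot Z_\xi=\tfrac12\big(e^{-i\alpha}H_\xi-e^{i\alpha}H_\xi^*Z_\xi^2\big),\qquad
H_\xi=\int G(x_\xi-x_{\xi'})Z_{\xi'}\,dm(\xi').
\label{eq:OA}
\end{equation}
For a given field $H_\xi$, the quantity $e^{i\varphi_n}$ of each particle in the group solves the same Riccati equation.

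Let $\Theta(t)$ be a reference phase common to all groups. A group is \emph{synchronous} if $|Z_\xi|\equiv1$ and its phase stays at a bounded distance from $\Theta$. It is \emph{asynchronous} if $|Z_\xi|<1$ and its particles drift relative to $\Theta$ at a nonzero mean rate. A \emph{double chimera} is a solution in which each subensemble contains a positive mass of both kinds. Since labels travel with the particles, one pattern stands and the other moves with velocity $v_M$.

\subsection{The long-range limit}

Let $\delta$ be either $\eps$ or $\sqrt\eps$, and put $\sigma=\eps/\delta$. We consider media in which the total coupling of a group has the form
\begin{equation}
\int G(x_\xi-x_{\xi'})\,dm(\xi')=1+\eps d(t)-2\delta^2\eta_\xi(t),
\label{eq:eta}
\end{equation}
with $d$ and $\eta$ periodic and bounded as $\eps\to0$. We substitute
\begin{equation}
\cot\alpha=2\delta b,\qquad Z=e^{i\Theta}\,\frac{1+i\delta w}{1-i\delta w},\qquad w=u+ir .
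\label{eq:sub}
\end{equation}
The disc $|Z|\le1$ becomes the half-plane $r\ge0$, and $1-|Z|=2\delta r+O(\delta^2)$.

Write $\tilde w=w/(1-i\delta w)$, so that $e^{-i\Theta}Z=1+2i\delta\tilde w$. Let $\mathcal G(t)$ be the integral operator with kernel $g_\eps(x_\xi-x_{\xi'})$ and measure $m$. The field $h=ie^{-i\alpha-i\Theta}H$ splits as
\begin{equation}
\begin{aligned}
h&=h^0+2\delta^2\sin\alpha\,(1+2i\delta b)(i\sigma\mathcal G\tilde w-\eta),\\
h^0&=\sin\alpha\,(1+2i\delta b)\big(1+\eps d+2i\delta\,\overline{\tilde w}\big),
\end{aligned}
\label{eq:h}
\end{equation}
where $h^0$ is common to all groups. The reference phase is at our disposal. We take a constant $c$ and set
\[
-\dot\Theta=\nu=\re h^0-\delta\im h^0-2\delta^2c .
\]
Equation~\eqref{eq:OA} then becomes, exactly,
\begin{equation}
\dot w=\delta\,(A_0+A_1w+A_2w^2),
\label{eq:ric}
\end{equation}
with the real coefficients
\begin{equation}
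\begin{aligned}
A_0&=(\nu-\re h)/(2\delta^2)=\eta-c+\sigma\mathcal Gr-(b+\bar u)+O(\delta),\\
A_1&=-\im h/\delta=-2(b+\bar u)+O(\delta),\\
A_2&=(\nu+\re h)/2=1+O(\delta).
\end{aligned}
\label{eq:A}
\end{equation}
The remainders are uniform for bounded $w$, $b$ and $c$. To leading order, these equations resemble the firing-rate equations of quadratic integrate-and-fire neurons~\cite{MPR}.

A single particle gives a real solution $w_n=\delta^{-1}\tan\frac12(\varphi_n-\Theta)$ of Eq.~\eqref{eq:ric}. If $w$ is a solution with $r>0$, define $\vartheta_n$ by $e^{i\vartheta_n}=(w_n-w)/(w_n-w^*)$. Logarithmic differentiation yields
\begin{equation}
\dot\vartheta_n=2\delta A_2r,\qquad w_n=u-r\cot(\vartheta_n/2).
\label{eq:drift}
\end{equation}
The angle $\vartheta_n$ passes a multiple of $2\pi$ exactly when $\varphi_n-\Theta$ passes an odd multiple of $\pi$. Hence $\varphi_n-\Theta-\vartheta_n$ is bounded, and $r$ determines the drift rate.

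Below, $U_\pm=\max(\pm U,0)$ and $\Phi(U)=i\sqrt{U_+}-\sqrt{U_-}$, so that $\Phi(U)^2=-U$.

\begin{lemma}\label{lem:ric}
Let $A_0,A_1,A_2$ be real, continuous and $T$-periodic. Suppose that they and $T$ are bounded, that $\langle A_1\rangle=O(\delta)$, and that $A_2=1+O(\delta)$. For small $\delta$, Eq.~\eqref{eq:ric} has a $T$-periodic solution
\[
w=\Phi(\langle A_0\rangle)+O(\sqrt\delta)
\]
that depends H\"older continuously on the coefficients. Either $r\equiv0$, or $r>0$ and $u=O(\delta)$ for all $t$.
\end{lemma}

\begin{proof}
Write $w=y_1/y_2$, where $\dot y_1=\delta(\frac12A_1y_1+A_0y_2)$ and $\dot y_2=-\delta(A_2y_1+\frac12A_1y_2)$. The monodromy matrix is
\[
I+\delta T\begin{pmatrix}0&\langle A_0\rangle\\-1&0\end{pmatrix}+O(\delta^2T).
\]
The fixed points of its M\"obius map therefore solve $w^2+2P_1w+P_0=0$, where $P_1=O(\delta)$ and $P_0=\langle A_0\rangle+O(\delta)$ are real and Lipschitz in the coefficients. Choose $w(0)=-P_1+\Phi(P_0-P_1^2)$. The claims follow because $\Phi$ is H\"older continuous with exponent $\frac12$, $w(t)=w(0)+O(\delta)$ over a period, and the real line is invariant.
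\end{proof}

The next lemma turns solutions of a static equation into exact periodic solutions. Let $\delta=\eps\to0$ along a family of media with bounded $T$ and a fixed label set $\Xi$, which is finite or a pair of circles. Suppose that $m$ converges in total variation. Suppose also that $\eta$ and $\mathcal G$, as functions of $t/T$, converge uniformly to $\eta^0$ and $\mathcal G^0$, the latter in the operator norm on bounded functions. Finally, let $\langle\eta^0\rangle\in C^1(\Xi)$, and let $r\mapsto\langle\mathcal G^0r\rangle$ be compact as a map into $C^1(\Xi)$. For finite $\Xi$ this space is just $\mathbb R^\Xi$. Consider the fixed point problem
\begin{equation}
U=\langle\eta^0\rangle-c+\langle\mathcal G^0\rangle\sqrt{U_+}
\label{eq:U}
\end{equation}
in $C^1(\Xi)$, and put $b(U)=\overline{\sqrt{U_-}}$.

\begin{lemma}\label{lem:pers}
Let $U^c$, $c_1\le c\le c_2$, be a continuous family of uniformly isolated solutions of Eq.~\eqref{eq:U} with nonzero fixed point index, and let $\varrho>0$. For small $\eps$ and each $c$ there are a number $b$ and a $T$-periodic solution of Eqs.~\eqref{eq:ric},~\eqref{eq:A} with $r\ge0$, $|w-\Phi(U^c)|<\varrho$ and $|b-b(U^c)|<\varrho$. Any prescribed $b$ strictly between $b(U^{c_1})$ and $b(U^{c_2})$ is attained for some $c$, once $\eps$ is small enough.
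\end{lemma}

\begin{proof}
We work with bounded measurable maps from $\Xi$ to the continuous periodic functions of $t/T$, in the supremum norm. Given such a $w$, put $b=-\langle\bar u\rangle$ and compute the coefficients~\eqref{eq:A}. Then $\langle A_1\rangle=O(\delta)$, so Lemma~\ref{lem:ric} provides a periodic solution for each $\xi$. Call the result $\mathcal F_\eps(w,c)$. Fixed points of $\mathcal F_\eps$ are the solutions we seek.

On any fixed ball, $\mathcal F_\eps$ is continuous for small $\eps$. The coefficients depend on $\xi$ only through the trajectory $x_\xi(\cdot)$, in a Lipschitz manner, and the trajectories form a compact set. The output is Lipschitz in time. Hence $\mathcal F_\eps$ is compact by the Arzel\`a--Ascoli theorem. By Lemma~\ref{lem:ric} it converges uniformly on the ball to
\[
\mathcal F_0=\Phi\circ\mathcal U,\qquad \mathcal U(w)=\langle\eta^0\rangle-c+\langle\mathcal G^0\im w\rangle .
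\]
Equation~\eqref{eq:U} reads $U=\mathcal U\circ\Phi(U)$. Since $\mathcal U$ is compact, corresponding isolated fixed points of $\Phi\circ\mathcal U$ and $\mathcal U\circ\Phi$ have the same index~\cite{GD}.

Take a tube $\|w-\Phi(U^c)\|<\varrho'$, with $\varrho'<\varrho$ so small that its closure contains no other fixed points of $\mathcal F_0$. By compactness, $\|w-\mathcal F_0\|$ has a positive lower bound on the lateral boundary. For small $\eps$ the degree of $I-\mathcal F_\eps$ on each section is therefore nonzero. The Leray--Schauder continuation theorem~\cite{LS} states that the fixed points then contain a connected set meeting both ends of the tube. The function $b$ is continuous on this set and lies within $\varrho'+o(1)$ of $b(U^c)$. Taking $\varrho'$ small and applying the intermediate value theorem proves the last claim.
\end{proof}

These solutions satisfy $Z(t+T)=e^{i\Theta_T}Z(t)$ with a constant $\Theta_T$, and we call them \emph{periodic}. By Lemma~\ref{lem:ric} and Eq.~\eqref{eq:drift}, a group is synchronous where $U^c<-4\varrho^2$ and asynchronous where $U^c>4\varrho^2$. In the asynchronous groups, both $1-|Z|$ and the drift rate equal $2\eps\big(\sqrt{U^c}+O(\varrho)\big)$.

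%---------------------------------------------------------------------------%
\section{Chimera profiles in a single subensemble}\label{sec:profiles}

For a uniformly spread subensemble, Eq.~\eqref{eq:U} will reduce to
\begin{equation}
V=g*\sqrt{V_+}-C
\label{eq:V}
\end{equation}
with a constant $C$. Chimeras correspond to solutions that change sign.

For $0<a<\frac23$, let $y(s)$ solve $y''=a-\sqrt{y_+}$ with $y(0)=1$ and $y'(0)=0$. Define
\[
k=\sqrt{\tfrac43-2a},\qquad
I_n=\int_0^1\frac{2z^n\,dz}{\sqrt{(1-z)\big[\frac43z^2+k^2(1+z)\big]}},\qquad
\ell=I_1+\frac ka ,
\]
and
\begin{equation}
V_a(x)=\frac{y(2\ell x)}{(2\ell)^4},\qquad
C(a)=\frac{k^3/(3a^2)-I_3}{16\,\ell^5},\qquad
B(a)=\frac{\pi k^2}{16\sqrt2\,a^{3/2}\ell^3}.
\label{eq:BC}
\end{equation}

\begin{lemma}\label{lem:prof}
The sign-changing solutions of Eq.~\eqref{eq:V} are exactly the functions $n^{-4}V_a(n(x-x_0))$, $n\in\mathbb N$, with $C=n^{-4}C(a)$. The set $\{V_a<0\}$ is an arc of length $k/(a\ell)$, which decreases from $1$ to $0$ as $a$ grows, and $\int\sqrt{(V_a)_-}\,dx=B(a)$. The function $C(a)$ is analytic and bounded. It has a single zero $a_0$, and $C'(a_0)<0$.
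\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:gprop}, Eq.~\eqref{eq:V} says that $V$ is periodic, $V''+\sqrt{V_+}$ is constant, and $\int V=-C$. The differential equation is invariant under $V(x)\mapsto\tau^{-4}V(\tau x)$, up to the value of the constant. Scaling a positive maximum to $1$ gives the problem for $y$ with some $a>0$. Its first integral is
\begin{equation}
y'^2=\tfrac43\big(1-y_+^{3/2}\big)-2a(1-y).
\label{eq:first}
\end{equation}
Negative values are reached if and only if $a<\frac23$. The zeros are then simple, with slope $\pm k$. Near them Eq.~\eqref{eq:first} is a first-order equation with a $C^1$ right-hand side. Hence $y$ is unique, and $y$ and $y'$ are $C^1$ in $(s,a)$.

The substitution $y=z^2$ shows that $y$ reaches zero at $s=I_1$, with $\int_0^{I_1}y\,ds=I_3$. It then follows a parabola to its minimum, over an interval of length $k/a$. On that interval $\int y\,ds=-k^3/(3a^2)$ and $\int\sqrt{y_-}\,ds=\pi k^2/(4\sqrt2a^{3/2})$. So the period is $2\ell$, and rescaling gives Eq.~\eqref{eq:BC}.

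The integrals $I_n$ are bounded, analytic and increasing in $a$. Both $k/a$ and $k^3/a^2$ fall from $+\infty$ to $0$ with negative derivative. This proves the statements about the arc and about $a_0$. Finally, $C\to0$ as $a\to0$ and $C\to-1/4320$ as $a\to\frac23$.
\end{proof}

These profiles can be translated freely. Relative motion breaks reflection symmetry, so one expects each chimera to be dragged slowly, as happens for asymmetric kernels~\cite{BM}. We do not use this expectation in any proof, but it is the reason for pinning the profiles.

Call a continuous function $\chi$ of zero mean \emph{pinning for $a$ at $x^\circ$} if
\[
\Pi(x_0)=\int_0^1\chi(x+x_0)V_a(x)\,dx
\]
has a nondegenerate critical point at $x^\circ$. For example, $\cos2\pi x$ is pinning for every $a$ at $x^\circ=0$, because $V_a$ is even and decreases on $(0,\frac12)$.

\begin{lemma}\label{lem:pin}
Let $C'(a^\circ)\ne0$, and let $\chi$ be pinning for $a^\circ$ at $x^\circ$. For $(\theta,a)$ near $(0,a^\circ)$ the equation
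\begin{equation}
V=g*\sqrt{V_+}-C(a)-\theta\,g*\chi
\label{eq:Vpin}
\end{equation}
has a solution that depends continuously on $(\theta,a)$ in $C^1$ and equals $V_{a^\circ}(x-x^\circ)$ at $(0,a^\circ)$. For $\theta\neq0$ its linearization is invertible.
\end{lemma}

\begin{proof}
\emph{Smoothness.} Put $\Psi(V)=\sqrt{V_+}$ and $\mathcal N(V)=V-g*\Psi(V)$. In a $C^1$ neighborhood of $V_{a^\circ}$ the zeros of $V$ are uniformly simple. The functions $\Psi'(V)$ are therefore bounded in $L^{3/2}$, and by Vitali's theorem they depend continuously on $V$ in $L^1$. Convolution with $g$ is bounded from $L^1$ to $C^1$. Hence $\mathcal N$ is continuously differentiable, with derivative
\[
\mathcal L\phi=\phi-g*(\Psi'(V)\phi).
\]
This operator is a compact perturbation of the identity on $C^1$. It is symmetric for the form $\int\Psi'(V)\phi_1\phi_2\,dx$.

\emph{The kernel at $V=V_{a^\circ}$.} It consists of the periodic solutions with zero mean of
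\[
\phi''+\Psi'(V)\phi=\text{const}.
\]
With the constant left free, the solutions on the real line form a three-dimensional space. Differentiating with respect to translation, scaling and $a$ produces the solutions $V'$, $xV'-4V$ and $\partial_aV_a$. The second is not periodic. The third is periodic with mean $-C'(a^\circ)\ne0$. So these three form a basis, and the kernel is spanned by $\psi=V_{a^\circ}'$. By symmetry, the range is annihilated by $\Psi'(V)\psi$, and thus does not contain $\psi$.

\emph{Existence.} Let $f=-(g*\chi)(\cdot+x_0)$, which is of class $C^2$. The implicit function theorem solves
\[
\mathcal N(V)+C(a)-\theta f=\tau\psi,\qquad \int V\psi\,dx=0
\]
for $(V,\tau)$ as $C^1$ functions of $(\theta,x_0,a)$, with $(V,\tau)=(V_a,0)$ at $\theta=0$. Multiply the first equation by $\partial_x\Psi(V)$ and integrate. The first two terms contribute nothing, since $g$ is even. We obtain
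\[
\tau\int\psi\,\partial_x\Psi(V)\,dx=\theta\,\Gamma,\qquad \Gamma=\int\Psi(V)f'\,dx .
\]
The integral on the left is positive. The function $\Gamma$ is $C^1$, and $\Gamma(0,x_0,a^\circ)=-\Pi'(x_0)$. A second application of the implicit function theorem gives $x_0(\theta,a)$ with $\Gamma=0$, and hence $\tau=0$. Shifting $V$ by $x_0$ solves Eq.~\eqref{eq:Vpin}.

\emph{Invertibility.} Differentiation in $x$ gives $\mathcal LV'=\theta f'$. If $\theta\ne0$ and $\mathcal L\phi=0$ with $\|\phi\|=1$, symmetry yields $\int\Psi'(V)\phi f'\,dx=0$. Suppose this happens along a sequence $(\theta,a)\to(0,a^\circ)$. By compactness, a subsequence of the $\phi$ tends to a nonzero multiple of $\psi$. In the limit,
\[
0=\int\Psi'(V)\psi f'\,dx=-\int\Psi(V)f''\,dx=\Pi''(x^\circ),
\]
which contradicts the choice of $x^\circ$.
\end{proof}

%---------------------------------------------------------------------------%
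\section{Coexistence of standing and moving chimeras in the thermodynamic limit}\label{sec:exact}
\subsection{Continuously spread particles}

We label each subensemble by a point $x$ of the ring. The stationary label $x$ sits in the nearest well, and the flying label $x$ follows $X(t+Tx)$. The mass densities are
\begin{equation}
dm=p_j\big(1+\eps\theta\chi_j(x)\big)\,dx,\qquad j=S,M .
\label{eq:dens}
\end{equation}
Call a pair $(a_S,a_M)$ \emph{regular} if
\begin{equation}
p_S^2C(a_S)=p_M^2C(a_M),\qquad C'(a_j)\neq0,\qquad \sum_j\frac{B'(a_j)}{C'(a_j)}\ne0 .
\label{eq:reg}
\end{equation}

\begin{theorem}\label{th:cont}
For every $p_M\in(0,1)$ there is a curve through $(a_0,a_0)$ all of whose other points are regular pairs. Fix any regular pair, functions $\chi_j$ that are pinning for $a_j$ at $x_j^\circ$, and a small $\varrho>0$. For every sufficiently small $\theta>0$ there is an $\eps_0>0$ with the following property. If $\kappa^2<\eps_0$, $\kappa^2Q>1/\eps_0$ and
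\begin{equation}
\cot\alpha=2\kappa^2\big[p_S^2B(a_S)+p_M^2B(a_M)\big],
\label{eq:alpha}
\end{equation}
then Eq.~\eqref{eq:OA} has a periodic double chimera. In the variables~\eqref{eq:sub} with $\delta=\kappa^2$, it satisfies
\[
\big|w_j(x,t)-p_j\Phi\big(V_{a_j}(x-x_j^\circ)\big)\big|<\varrho\qquad\text{for all }j,\ x,\ t .
\]
\end{theorem}

\begin{proof}
Let $c$ be the common value in the first relation of Eq.~\eqref{eq:reg}. Near a pair with $C'(a_j)\ne0$, this relation defines analytic functions $a_j(c)$. Put $b(c)=\sum_jp_j^2B(a_j(c))$. The last condition in Eq.~\eqref{eq:reg} says that $b'(c)\ne0$.

Near $(a_0,a_0)$ we have $b(c)=\sum_jp_j^2\hat B(c/p_j^2)$, where $\hat B=B\circ C^{-1}$. The analytic function $B$ is not constant, since it is positive and tends to zero as $a\to\frac23$. So $b^{(n)}(0)=\hat B^{(n)}(0)\sum_jp_j^{2-2n}$ is nonzero for some $n\ge1$. Hence $b'(c)\ne0$ for all small $c\ne0$, which proves the first claim.

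A group with label $(j,x)$ is located at $x+v_jt+O(1/Q)$. As $g_\eps$ is uniformly Lipschitz and has zero mean, Eq.~\eqref{eq:eta} holds with $d=0$ and $\eta=\eta^0+O\big(\eps+1/(\eps Q)\big)$, where
\[
\eta^0_j=-\frac\theta2\sum_{j'}p_{j'}\,(g*\chi_{j'})\big(x+(v_j-v_{j'})t\big).
\]
In the same way $\mathcal G$ converges to
\[
(\mathcal G^0r)_j=\sum_{j'}p_{j'}\,(g*r_{j'})\big(x+(v_j-v_{j'})t\big).
\]
By Eq.~\eqref{eq:gprop} this operator gains two derivatives, so we are in the setting of Lemma~\ref{lem:pers}. For time-independent $r$, the terms with $j'\ne j$ average to zero over a lap. Equation~\eqref{eq:U} therefore splits into
\[
U_j=p_j\,g*\sqrt{(U_j)_+}-c-\tfrac12\theta p_j\,g*\chi_j,\qquad j=S,M .
\]
With $U_j=p_j^2V$, each of these is Eq.~\eqref{eq:Vpin} for $a=a_j(c)$ and amplitude $\theta/(2p_j)$.

Choose a short interval $[c_1,c_2]$ around the value $c^\circ$ of the given pair, so that $b(c^\circ)$ lies strictly between $b(c_1)$ and $b(c_2)$. For small $\theta>0$, Lemma~\ref{lem:pin} provides a continuous family $U^c$ of nondegenerate solutions. These are uniformly isolated and have index $\pm1$. If the interval and $\theta$ are small enough, $\Phi(U^c)$ is within $\varrho/2$ of the profile in the statement. Moreover $b(U^c)\to b(c)$ as $\theta\to0$. Lemma~\ref{lem:pers} now gives a solution with $b=b(c^\circ)$, which is Eq.~\eqref{eq:alpha}. It is a double chimera because both profiles change sign.
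\end{proof}

The modulation only selects the positions of the chimeras, since their shapes have a limit independent of $\chi_j$ as $\theta\to0$. The same medium also has a periodic solution in which all groups are synchronous. To see this, apply Lemma~\ref{lem:pers} to $U=\langle\eta^0\rangle-c$ with $c$ near $b^2$.

The restriction on $\kappa$ disappears if several clusters are allowed.

\begin{corollary}
Let $\kappa>0$ be arbitrary. For every large $n$ and every sufficiently large $Q$ divisible by $n$, Theorem~\ref{th:cont} holds with $\kappa$ replaced by $\kappa/n$ in $\eps$, $\delta$ and Eq.~\eqref{eq:alpha}, and with $x$ replaced by $nx$. Each chimera then has $n$ synchronous clusters.
\end{corollary}

\begin{proof}
Comparing Fourier coefficients gives $n^{-1}\sum_{l=1}^{n}G_\kappa(x+l/n)=G_{\kappa/n}(nx)$. In the coordinate $nx$, solutions of spatial period $1/n$ thus obey the same problem with $\kappa/n$, $Q/n$ and $T/n$. The proof above used only the $O(1/Q)$ bound on the positions and an upper bound on $T$.
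\end{proof}

Equations~\eqref{eq:reg} and~\eqref{eq:alpha} show how the shares of the subensembles affect the state. At $c=0$ the two synchronous arcs have the same length for every $p_M$. A rough quadrature by hand, not used in the proofs, gives $a_0\approx0.36$, an arc length of about $0.53$, and $B(a_0)\approx0.0057$. For small $c<0$, Lemma~\ref{lem:prof} shows that the smaller subensemble has the shorter synchronous arc. Also, $|c|\le\min_jp_j^2\,\sup|C|$, so the window of coexistence closes quadratically as one share vanishes.

Both trends agree qualitatively with Ref.~\onlinecite{BSMO}. There the standing cluster shrinks once the stationary particles become the minority, and no clear moving chimera appears when only $71$ of the $512$ particles fly.

\subsection{Equally filled wells and packets}

No modulation is needed if the flying particles travel in the $Q$ packets $X(t)+q/Q$. Shifting time by $T/Q$ shows that the averaged kernel between a well and a packet is the same for all such pairs. By Eq.~\eqref{eq:gprop} it equals
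\begin{equation}
g_\times=\frac{\big\langle g\big(Q(X-x_w)\big)\big\rangle}{Q^2},\qquad -\frac1{24Q^2}<g_\times<\frac1{12Q^2}.
\label{eq:gx}
\end{equation}

\begin{theorem}\label{th:lat}
Let $Q\ge2$, and give each well and each packet the mass $1/(2Q)$. There is a vector $U^\circ\in\mathbb R^Q$ with entries of both signs such that, for every small $\kappa$, Eq.~\eqref{eq:OA} has a periodic double chimera at some $\alpha$. As $\delta=\kappa^2\to0$,
\[
w_{S,q}=w_{M,-q}=\Phi(U_q^\circ)+o(1),\qquad
\cot\alpha=2\kappa^2\Big[\frac1Q\sum_q\sqrt{(U^\circ_q)_-}+o(1)\Big].
\]
As $Q\to\infty$, $U_q^\circ$ approaches $\frac14V_{a_0}(q/Q)$ uniformly, up to a translation.
\end{theorem}

\begin{proof}
All groups have the same total coupling at each instant, so we may take $\eta=0$. The exchange $(S,q)\leftrightarrow(M,-q)$ preserves all distances. We run the proof of Lemma~\ref{lem:pers} in the subspace invariant under this exchange, choosing for $c$ the time-independent quantity $\frac12\big[g_\times+1/(12Q^2)\big]\langle\bar r\rangle$. The limit equation is then
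\begin{equation}
U=\mathcal K\sqrt{U_+},\qquad
\mathcal K_{qq'}=\frac1{2Q}\Big[g\Big(\frac{q-q'}Q\Big)-\frac1{12Q^2}\Big].
\label{eq:lat}
\end{equation}
By Eqs.~\eqref{eq:g} and~\eqref{eq:gprop}, $\mathcal K$ annihilates constants and is positive definite on vectors of zero mean. On the space of such vectors, with the scalar product defined by $\mathcal K^{-1}$, the map $U-\mathcal K\sqrt{U_+}$ is the gradient of
\[
\mathcal E(U)=\tfrac12\,U\cdot\mathcal K^{-1}U-\tfrac23\sum_q(U_q)_+^{3/2}.
\]
This function is coercive, and it is negative for small $U\ne0$. Its global minimizer $U^\circ$ is thus nonzero, and so has entries of both signs.

There are only finitely many critical points. Indeed, on its support the vector $r=\sqrt{U_+}$ solves $r_q^2=(\mathcal Kr)_q$. The complex solutions of this polynomial system satisfy $\max|r_q|^2\le\text{const}\cdot\max|r_q|$, and a bounded complex algebraic set is finite. An isolated critical point that is a local minimum of a $C^1$ function has index one~\cite{Amann}. Lemma~\ref{lem:pers} therefore gives the solution.

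Now let $Q\to\infty$. The right-hand side of Eq.~\eqref{eq:lat} extends $U^\circ$ to uniformly bounded, uniformly Lipschitz functions on the ring. Any limit $U$ solves $U=\frac12g*\sqrt{U_+}$. By Lemma~\ref{lem:prof} it is zero or a translate of $\frac14n^{-4}V_{a_0}(nx)$. At a critical point, $\mathcal E=-\frac16\sum_q(U_q)_+^{3/2}$. Compare $U^\circ$ with the trial vector $\mathcal Kr$, where $r_q=\frac12\sqrt{V_{a_0}(q/Q)_+}$. In the limit this gives $\int U_+^{3/2}\ge\int(V_{a_0}/4)_+^{3/2}$, which excludes zero and forces $n=1$.
\end{proof}

%---------------------------------------------------------------------------%
\section{Permanent coexistence of chimeras in a finite ensemble}\label{sec:finite}
\subsection{Wells and packets with finitely many particles}

We return to Eqs.~\eqref{eq:x} and~\eqref{eq:phi}, with $N_\xi$ particles in the well or packet $\xi$. The order parameter of a group is now $R_\xi=N_\xi^{-1}\sum_{n\in\xi}e^{i\varphi_n}$. We treat two settings.

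\emph{(a) Unequal occupancies.} Let $Q\ge2$, and give the $2Q$ wells and packets positive masses $m_\xi$. Put
\[
e_\xi=-\frac12\sum_{\xi'}m_{\xi'}\langle g(x_\xi-x_{\xi'})\rangle .
\]
Assume that these numbers are distinct. Let $c$ differ from all of them and lie strictly between the extreme values of $e_\xi$ in each subensemble. Take $\delta=\kappa$, $U_\xi^\circ=e_\xi-c$ and $b=\sum_\xi m_\xi\sqrt{(c-e_\xi)_+}$.

These assumptions are easily met. At fixed $p_M$, each difference $e_\xi-e_{\xi'}$ is a nonconstant affine function of the masses. To see this, move mass to $\xi$ from another group of its subensemble, taking $\xi'$ if possible, and use Eq.~\eqref{eq:gx} and the strict maximum of $g$ at zero. So the $e_\xi$ are distinct for almost all masses. Their arithmetic means over the two subensembles differ by at most $|p_S-p_M|/(16Q^2)$. Hence, for $p_M=\frac12$, an interval of admissible $c$ exists for \emph{almost all} occupancies.

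For any other $p_M$ such an interval exists for an open set of occupancies. Concentrate the larger subensemble mostly in one group, and spread the smaller one almost evenly. Since $\min_qg(q/Q)\le-\frac1{36}<g_\times<\frac1{12Q^2}<g(0)$, the range of $e_\xi$ in the former then contains that in the latter.

\emph{(b) Equal occupancies.} Let $Q$ be even. Put equal numbers of particles in two opposite wells, and equal numbers in two opposite packets. Take $\delta=\kappa^2$ and $p_M-p_S=\tau\kappa^2$. The constants $\tau$ and $b$ and the vector $U^\circ$ are specified in the proof. One well and one packet have $U^\circ_\xi>0$, and the other two groups have $U_\xi^\circ<0$.

\begin{theorem}\label{th:fin}
In either setting, for every small $\varrho>0$ there is a $\varrho_0>0$ with the following property. Let $\delta<\varrho_0$, $|\cot\alpha/(2\delta)-b|<\varrho_0$, and $N_\xi>1/(\varrho_0\delta)$ for each occupied group. Assume $|N_\xi/N-m_\xi|<\varrho_0$ in case (a), and $|(p_M-p_S)/\kappa^2-\tau|<\varrho_0$ in case (b). Then, on a nonempty open set of initial phases, the following hold for all $t\ge0$.
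\begin{enumerate}
\item In each group with $U_\xi^\circ<0$, all differences $\varphi_n-\Theta$ are bounded. The phases of the group merge exponentially fast modulo $2\pi$, apart from particles that start at one exceptional phase.
\item In each group with $U^\circ_\xi>0$,
\[
1-|R_\xi(t)|=2\delta\Big(\sqrt{U_\xi^\circ}+O(\varrho)\Big),\qquad
\varphi_n-\Theta=2\delta t\Big(\sqrt{U_\xi^\circ}+O(\varrho)\Big)+O(1).
\]
\end{enumerate}
In case (b) there is a second open set of initial phases on which statement 1 holds in all four groups.
\end{theorem}

\begin{proof}
Averaging the leading part of Eqs.~\eqref{eq:ric},~\eqref{eq:A} gives, in the slow time $\delta t$,
\begin{equation}
w'=F(w)=w^2-(2w+1)(b+\bar u)+\langle\eta\rangle-c+\sigma\langle\mathcal G\rangle r .
\label{eq:avg}
\end{equation}
Here all parameters take their limiting values as $\delta,\varrho_0\to0$. In case (a), $\sigma=0$, $d=0$ and $\langle\eta_\xi\rangle=e_\xi$. In case (b), $\sigma=1$. We first show that $w^\circ=\Phi(U^\circ)$ is a linearly stable equilibrium, and then pass to finite $N$.

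Consider an eigenvector $(\hat u,\hat r)$ of the linearization, with eigenvalue $\Lambda$ and $\re\Lambda\ge0$. Put $y=\overline{\hat u}$, $\hat v=\hat u-y$ and $f=-(\Lambda+1)y$. Since $b+\bar u^\circ=0$,
\begin{equation}
\Lambda\hat v=2u^\circ\hat v-2r^\circ\hat r+f+\sigma\langle\mathcal G\rangle\hat r,\qquad
\Lambda\hat r=2r^\circ\hat v+2u^\circ\hat r,\qquad \overline{\hat v}=0 .
\label{eq:lin}
\end{equation}
In the synchronous groups $u^\circ<0=r^\circ$, so $\hat r$ vanishes there.

\emph{Step 1: stability in case (a).} Equation~\eqref{eq:lin} with $\sigma=0$ implies
\[
\re\Lambda\;\overline{|\hat v|^2+|\hat r|^2}=2\,\overline{u^\circ\big(|\hat v|^2+|\hat r|^2\big)} .
\]
Thus $\hat v=0$ in the synchronous groups, which gives $f=0$ and $y=0$. An asynchronous component can now be nonzero only if $\Lambda^2=-4U_\xi^\circ$. This holds for at most one group. The constraint $\overline{\hat v}=0$ then removes that component too. So there is no such eigenvector.

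\emph{Step 2: the equilibrium in case (b).} With a suitable $d(t)$, Eq.~\eqref{eq:eta} holds with
\[
\langle\eta_S\rangle=-\langle\eta_M\rangle=\tfrac14\tau\big(\tfrac1{48}-g_\times\big),
\]
and the bracket is positive by Eq.~\eqref{eq:gx}. Put $k_1=\frac14(\frac1{12}-g_\times)$ and $k_2=\frac14(\frac1{24}+g_\times)$. Both are positive, and $k_1+k_2=\frac1{32}$. If the asynchronous group of subensemble $j$ has $w=ir_j$, then $\langle\mathcal G\rangle r$ equals $g_\times\bar r+k_1r_j$ in that group and $g_\times\bar r-k_2r_j$ in the opposite one.

Choose $r_S\ne r_M$ in $(\frac1{64},\frac1{32})$. The two equations $r_j^2=\langle\eta_j\rangle-c+g_\times\bar r+k_1r_j$ determine $c$ and $\tau$. We obtain an equilibrium with $U^\circ=r_j^2$ and $U^\circ=-s_j^2$ in the two groups of subensemble $j$, where
\[
s_j=\sqrt{r_j\big(\tfrac1{32}-r_j\big)},\qquad b=\tfrac14(s_S+s_M).
\]

\emph{Step 3: stability in case (b).} Let $\tilde f=f+g_\times\overline{\hat r}$ and $\Omega_j^2=4r_j^2-2k_1r_j$. The frequency $\Omega_j$ is positive and increases with $r_j$. Equation~\eqref{eq:lin} reduces to
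\begin{equation}
(\Lambda^2+\Omega_j^2)\hat r_j=2r_j\tilde f,\qquad
\sum_j\Big[\frac{\Lambda\hat r_j}{2r_j}+\frac{\tilde f-k_2\hat r_j}{\Lambda+2s_j}\Big]=0 .
\label{eq:linb}
\end{equation}
If $\tilde f=0$, a nontrivial solution has exactly one $\hat r_j\ne0$, and $\Lambda=\pm i\Omega_j$. The second relation then requires $\Lambda^2+2s_j\Lambda=2k_2r_j$, which is impossible. Hence $\tilde f\ne0$, and $\Lambda$ is a root of the quintic $\mathcal P_S\mathcal D_M+\mathcal P_M\mathcal D_S$, where
\[
\mathcal P=2\Lambda^2+2s\Lambda+\Omega^2-2k_2r,\qquad \mathcal D=(\Lambda+2s)(\Lambda^2+\Omega^2).
\]

Take $r_{S,M}=r\pm\Delta$. At $\Delta=0$ the quintic is $2\mathcal P\mathcal D$. Because $\Omega^2-2k_2r=4r(r-\frac1{64})>0$, three of its roots lie in the open left half-plane. The other two are the simple roots $\pm i\Omega$. Near $i\Omega$ the equation reads $W(\Lambda,r+\Delta)+W(\Lambda,r-\Delta)=0$ with $W=\mathcal D/\mathcal P$. Its root is $\Lambda=i\Omega-\frac12\Delta^2W_{rr}/W_\Lambda+O(\Delta^4)$, whence
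\[
\re\Lambda=-\Delta^2\,\frac{d\Omega}{dr}\,\im\Big[\partial_r\ln\frac{\Lambda+2s}{\mathcal P}\Big]_{\Lambda=i\Omega}+O(\Delta^4).
\]
As $r\to\frac1{32}$, we have $s\to0$ and $ds/dr\to-\infty$. The imaginary part in this formula then behaves as
\[
2\frac{ds}{dr}\Big[-\frac1\Omega+\frac{\Omega}{\Omega^2+2k_2r}+o(1)\Big]+O(1)\longrightarrow+\infty .
\]
Fix $r$ close to $\frac1{32}$ and then a small $\Delta\ne0$. All five roots have negative real part, so $w^\circ$ is linearly stable.

As $\Delta\to0$ we have $\tau\to0$ and $b\to s/2$. For the same $b$ and $\tau$ and another $c$, Eq.~\eqref{eq:avg} therefore also has an equilibrium with $U=\langle\eta\rangle-c<0$ in all groups. There $\hat r=0$, and the identity of Step 1 proves stability.

\emph{Step 4: finite $N$.} Choose $w_\xi(0)$ in the open upper half-plane within $\varrho_0$ of $w_\xi^\circ$, and define $Z_\xi(0)$ by Eq.~\eqref{eq:sub} with $\Theta(0)=0$. Let $D_\xi$ be the supremum, over all arcs of the phase circle, of the difference in absolute value between the empirical measure of group $\xi$ and the Poisson measure with parameter $Z_\xi$. The initial phases with all $D_\xi<\varrho_0\delta$ form an open set. It is nonempty, since equally spaced quantiles give $D_\xi=1/N_\xi$.

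Solve the $N$-particle system from such data. Let $Z_\xi(t)$ solve the Riccati equation in~\eqref{eq:OA} with the \emph{actual} field $H_\xi(t)$ of the $N$ particles. The flow of this equation consists of M\"obius automorphisms of the disc. It transports the particles, and it carries the Poisson measure with parameter $Z_\xi(0)$ to the one with parameter $Z_\xi(t)$~\cite{MMS}. It also maps arcs to arcs. Hence $D_\xi$ is conserved, and integration by parts gives
\begin{equation}
|R_\xi(t)-Z_\xi(t)|\le2\pi D_\xi<2\pi\varrho_0\delta\qquad\text{for all }t\ge0 .
\label{eq:disc}
\end{equation}

Thus Eq.~\eqref{eq:h} holds for the actual field with $\tilde w$ changed by $O(\varrho_0)$. We define $\Theta$ through the actual $h^0$. Then $\re h^0$ still cancels in $A_0$, and the expansions~\eqref{eq:A} hold with remainders $O(\varrho_0)$. Near $w^\circ$ we obtain
\[
\dot w=\delta\big[F(w)+\tilde F(w,t)+O(\varrho_0)\big],
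\]
where $\tilde F$ is real-affine in $w$, with bounded $T$-periodic coefficients of zero mean. The variable $w_1=w-\delta\int_0^t\tilde F(w,t')\,dt'$, with $w$ frozen in the integral, differs from $w$ by $O(\delta)$. It obeys
\[
\dot w_1=\delta\big[F(w_1)+O(\varrho_0)\big].
\]
Take a level set of a quadratic Lyapunov function of $w^\circ$ that lies within $\varrho/2$ of $w^\circ$. The field $F$ points strictly inward on it, and so does the perturbed field when $\varrho_0$ is small. Therefore $|w(t)-w^\circ|<\varrho$ for all $t\ge0$.

Statement 2 now follows from Eqs.~\eqref{eq:drift} and~\eqref{eq:disc}. If $U_\xi^\circ<0$, the equation $\dot r=\delta(A_1+2A_2u)r$ shows that $r_\xi$ decays exponentially. By Eq.~\eqref{eq:drift} each $\vartheta_n$ converges, so $\varphi_n-\Theta$ is bounded. Moreover $w_n-u$ decays exponentially unless the limit of $\vartheta_n$ is a multiple of $2\pi$. All $\vartheta_n$ of a group advance by the same amount, so this exception concerns at most one initial phase. This proves statement 1. The same argument applies to the synchronous equilibrium in case (b).
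\end{proof}

By the Glivenko--Cantelli theorem, phases drawn independently from the Poisson measures of Step 4 belong to the open set with probability tending to one as $N\to\infty$. Statement 2 also shows that particles in one and the same well can remain mutually incoherent forever, an effect seen over finite times in Ref.~\onlinecite{BSMO}.

\subsection{Arbitrary coupling range}

Theorem~\ref{th:fin} requires small $\kappa$ and exact packets. Both requirements can be dropped if the asynchronous arcs are short and thinly populated. The chimeras are then understood in the sense of mean frequencies~\cite{AB}. They develop from equal initial phases, as in Ref.~\onlinecite{BSMO}.

\begin{theorem}\label{th:open}
Fix any $\kappa>0$ and $p_M\in(0,1)$. Let $\beta=\pi/2-\alpha>0$ be small enough, and then let $N$ and $Q$ be large enough. There is an open set of initial coordinates, velocities and phases, containing points with all $\varphi_n(0)=0$, on which $Np_M+O(1)$ particles fly and each subensemble consists of a long and a short arc. All phases on the two long arcs stay within $O(\beta^2)$ of one another for all $t\ge0$. Each short arc holds a share of order $\beta^3$ of the particles, and these run ahead at a mean rate of at least $\beta^2$.
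\end{theorem}

\begin{proof}
Define $l$ by $\frac38\kappa^2l^2\min_jp_j=2\beta^2$. Let $\pi_0$ be Lebesgue measure outside $(-l,l)$, together with atoms of mass $\kappa^{-1}\tanh\kappa l$ at $\pm l$. Since $G$ is the Green function of $1-\kappa^{-2}\partial_x^2$,
\[
G*\pi_0=1-J,\qquad J(x)=\Big(1-\frac{\cosh\kappa x}{\cosh\kappa l}\Big)_+\quad\text{for }|x|\le\tfrac12 .
\]
The mass missing from $\pi_0$ is $\int J\,dx$, which is of order $\beta^3$. Spread it evenly over the short arc $|x|\le l/2$. In each subensemble, place the labels at equally spaced quantiles of the resulting probability measure.

The wells are stable equilibria. The running orbit has asymptotic phase, because Eq.~\eqref{eq:x} has negative divergence. So, on an open set of coordinates and velocities, the particle with label $(j,x)$ stays at $x+v_jt+O(1/Q)$ for all $t\ge0$. For large $N$ and $Q$ its total coupling is
\[
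K_n=\frac1N\sum_{n'}G(x_{n'}-x_n)=1-p_jJ(x)-(1-p_j)J(x\pm t/T)+O(\beta^3).
\]

On the long arcs $J(x)=0$. Let $\zeta_n(t)$ be the periodic primitive, vanishing at $t=0$, of the zero-mean part of $(1-p_j)J(x\pm t/T)\cos\beta$. Then $\zeta_n=O(\beta^3)$. The variables $\psi_n=\varphi_n+t\cos\beta-\zeta_n$ satisfy
\[
\dot\psi_n=\frac1N\sum_{n'\in\text{long arcs}}G(x_{n'}-x_n)\big[\cos\beta-\cos(\psi_{n'}-\psi_n+\beta)\big]+O(\beta^3),
\]
whatever the phases on the short arcs may be. Let $\Sigma=\max\psi_n-\min\psi_n$. While $\Sigma\le\beta/2$, the bracket equals $\psi_{n'}-\psi_n$ times a factor in $[\beta/4,2\beta]$. Evaluating the equation at the maximum and at the minimum gives
\[
\dot\Sigma\le-\tfrac18\beta\,\Sigma\min G+O(\beta^3)
\]
for almost every $t$. If $\Sigma(0)<\beta^2$, it follows that $\Sigma=O(\beta^2)$ and $\dot\psi_n=O(\beta^3)$ for all time.

On the short arcs $J(x)\ge J(l/2)=\frac38\kappa^2l^2+O(\beta^4)$. Therefore
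\[
\dot\varphi_n+\cos\beta\ge\cos\beta-K_n\ge\tfrac32\beta^2+O(\beta^3),
\]
which exceeds the corresponding mean rate on the long arcs by at least $\beta^2$.
\end{proof}

%---------------------------------------------------------------------------%
\section{Conclusion}\label{sec:concl}

The coexistence of a standing and a moving chimera, found numerically in Ref.~\onlinecite{BSMO}, has been proved for phase shifts near $\pi/2$. First, such pairs are exact periodic states of the thermodynamic limit for any flight speed and any share of flying particles. They have one cluster each for long-range coupling, and sufficiently many clusters for any coupling range. Second, their limiting profiles and the relation between their parameters are given by Eqs.~\eqref{eq:BC}, \eqref{eq:reg} and~\eqref{eq:alpha}. Third, in a finite ensemble both chimeras can be permanent on open sets of initial conditions, even when a stable synchronous state competes with them.

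The results are asymptotic, and we have not estimated the thresholds in them. They therefore do not cover the particular point $\kappa=5.2$, $\alpha=1.457$, $N=512$ simulated in Ref.~\onlinecite{BSMO}. In Theorems~\ref{th:cont}--\ref{th:fin} the asynchronous particles slip indefinitely, but the modulus of their order parameter stays close to one. We have not proved stability of the states in Theorems~\ref{th:cont} and~\ref{th:lat}. Permanence for uniformly random initial coordinates also remains open.

\section*{Data availability}
This study is analytical and produced no data.

\end{document}
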